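\documentclass[pre,twocolumn]{revtex4-1}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\ea}[1]{\langle #1 \rangle}
\newcommand{\e}{\varepsilon}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A short proof of Ollivier-Ricci curvature convergence in random geometric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Van der Hoorn, Cunningham, Lippner, Trugenberger, and Krioukov showed that the Ricci curvature of a manifold can be recovered from the Ollivier curvature of random geometric graphs sampled from it. Their proof builds on Ollivier's expansion in the continuum, on optimal matching theorems, and on a stretch theorem in the plane. Here we give a short proof that assumes none of these results. It consists of one explicit test function, one union bound, and one variance computation, all in Fermi coordinates. The proof treats distance-weighted and hop-count graphs together, gives a rate of convergence, and extends the hop-count result from surfaces to all higher dimensions.
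\end{abstract}

\maketitle

\section{Introduction}

A basic test for any notion of graph curvature is whether it returns the curvature of a space when the graph is sampled from that space. The test matters in network science, where one infers hidden geometry from a graph, and in discrete approaches to quantum gravity, where a classical limit is required.

Van der Hoorn {\it et al.}~\cite{hoorn2021} showed that Ollivier curvature~\cite{ollivier2009} passes this test in random geometric graphs (RGGs), when it is measured with balls of a suitable radius. The full proof is in the companion paper~\cite{hoorn2023}. It introduces an auxiliary random metric on the manifold and imports three substantial results. The first is Ollivier's expansion of the transportation distance between two small Riemannian balls~\cite{ollivier2009}. The second is the theory of matchings between random points and grids~\cite{leighton1989,shor1991,talagrand1992}. The third, needed when graph distances are hop counts, is a stretch theorem for RGGs in the plane~\cite{diaz2016}, which confines that part of the result to surfaces.

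Later work has broadened the theorem. Arnaudon, Li, and Petko~\cite{arnaudon2025} proved the continuum expansion in detail for weighted manifolds and allowed nonuniform sampling. Garc\'ia Trillos and Weber~\cite{trillos2023}, and Hickok and Blumberg~\cite{hickok2025}, obtained nonasymptotic bounds for one-hop balls. These bounds again rest on Ollivier's expansion and on matching estimates.

Here we prove the theorem without any of the three imported results. In Fermi coordinates along the geodesic joining the two centers, one ball is almost a translate of the other, and a cubic polynomial certifies that translation is an almost optimal plan. This yields the Ricci term. In the same kind of coordinates, a row of small cylinders yields short graph paths for both types of edge weights. Finally, Gauss's law bounds the sampling error by the size of a single Poisson sum, so that nothing has to be matched. The tools we assume are all in textbooks: the Jacobi equation, Kantorovich-Rubinstein duality, and the Campbell and Mecke formulas for Poisson processes.

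We fix the definitions in Sec.~\ref{sec:definitions}. In Sec.~\ref{sec:results} we state the results and describe the proof and the origins of its ideas. We comment on the hypotheses in Sec.~\ref{sec:discussion}. The complete proof is in Appendix~\ref{sec:proof}.

\section{Curvature definitions}\label{sec:definitions}

\subsection{Transportation distance and Ricci curvature}

The Wasserstein distance between two compactly supported probability distributions in a space with metric $d$ is
\begin{equation}\label{eq:W}
W(\mu_1,\mu_2)=\inf_\pi\int d(p,q)\,d\pi
=\sup_\phi\int\phi\,d(\mu_1-\mu_2).
\end{equation}
The infimum is over plans $\pi$ with marginals $\mu_1,\mu_2$, and the supremum is over $1$-Lipschitz functions. Their equality is Kantorovich-Rubinstein duality~\cite{villani2009}. If both distributions live in a ball of radius $r$, we may take $\phi$ to vanish at its center, so that
\begin{equation}\label{eq:TV}
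W(\mu_1,\mu_2)\le r\,\|\mu_1-\mu_2\|,
\end{equation}
where $\|\sigma\|$ denotes the total mass of $|\sigma|$.

Throughout, $M$ is a smooth connected Riemannian manifold without boundary, of dimension $D\ge2$ and of finite volume. This includes the compact manifolds of~\cite{hoorn2023}. We write $d_M$, $B_M$, and $W_M$ for its distance, closed balls, and Wasserstein distance.

Fix a point $x\in M$ and a unit tangent vector $v$ at $x$. With $R$ the Riemann tensor, put
\begin{equation}\label{eq:K}
K(w)=g\big(R(v,w)w,v\big),\quad w\perp v.
\end{equation}
For unit $w$ this is the sectional curvature of the plane spanned by $v$ and $w$. The Ricci curvature $\Ric(v,v)$ is the trace of the quadratic form $K$.

\subsection{Ollivier curvature in random geometric graphs}

Let $\e=\e_n$ and $\delta=\delta_n$ be positive and tend to zero as $n\to\infty$. Let $y=\exp_x(\delta v)$, and let $P$ be a Poisson point process in $M$ with intensity $n\,\vol$. The RGG $G$ has node set $P\cup\{x,y\}$, and nodes $p,q$ are linked if $d_M(p,q)\le\e$. The weight of the link is either $d_M(p,q)$ (\emph{space distance weights}) or $\e$ (\emph{$\e$-weights}). We write $d_G$, $B_G$, and $W_G$ for the weighted shortest path distance, its closed balls, and its Wasserstein distance. With either weighting, $d_G\ge d_M$.

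For a center $o\in\{x,y\}$, let $\mu_o^G$ be the uniform distribution on the nodes of $B_G(o,\delta)$, and let $\mu_o^M$ be the normalized volume on $B_M(o,\delta)$. The Ollivier curvature considered in~\cite{hoorn2021} is
\begin{equation}\label{eq:kappa}
\kappa_G(x,y)=1-\frac{W_G(\mu_x^G,\mu_y^G)}{\delta}.
\end{equation}
As in~\cite{hoorn2023}, it is set to zero if no path joins $x$ to $y$.

We write $a_n\ll b_n$ if $a_n/b_n\to0$, and $a_n\sim b_n$ if this ratio stays between two positive constants. Nothing below changes if the rate $n$ is replaced by a rate $\sim n$. The constants $C,c>0$, and those implied by $O(\cdot)$, depend only on $M$ and $x$ and may change from line to line. All estimates are for sufficiently large $n$, and $\ea{\cdot}$ denotes expectation.

\section{Results}\label{sec:results}

Two lengths measure how far the graph is from the manifold. The \emph{sampling error} is
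\begin{equation}\label{eq:lambda}
\lambda=\begin{cases}\sqrt{\log(n)/n},&D=2,\\ n^{-1/D},&D\ge3.\end{cases}
\end{equation}
The \emph{distance error} is
\begin{equation}\label{eq:eta}
\eta=\begin{cases}\gamma\delta,&\text{space distance weights},\\ \gamma\delta+\e,&\e\text{-weights},\end{cases}
\end{equation}
where
\begin{equation}\label{eq:gamma}
\gamma=\left(\frac{\log n}{n\e^D}\right)^{2/(D+1)}.
\end{equation}
We prove that, for either weighting, if
\begin{equation}\label{eq:hypothesis}
\lambda+\eta\ll\delta^3,
\end{equation}
then
\begin{equation}\label{eq:main}
\left\langle\left|\frac{\kappa_G(x,y)}{\delta^2}-\frac{\Ric(v,v)}{2(D+2)}\right|\right\rangle
\le C\left(\delta+\frac{\lambda+\eta}{\delta^3}\right).
\end{equation}
In particular, the left-hand side tends to zero, which is the convergence asserted in~\cite{hoorn2021}. To compare the hypotheses, let $\e\sim n^{-\alpha}$ and $\delta\sim n^{-\beta}$ with $\alpha,\beta>0$.

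\subsection{Space distance weights}

With these weights, \eqref{eq:hypothesis} holds when
\begin{equation}\label{eq:range-distance}
\beta<\frac1{3D},\qquad D\alpha+(D+1)\beta<1.
\end{equation}
The conditions in~\cite{hoorn2021} are $\beta\le\alpha$ and $\alpha+2\beta<1/D$. They imply both inequalities, because $3\beta\le\alpha+2\beta$ and $D+1\le2D$. The boundary cases with logarithmic factors in~\cite{hoorn2023} have $\e/\delta$ bounded and $n\e^D\delta^{2D}\gg\log^2n$, so they satisfy \eqref{eq:hypothesis} too.

\subsection{$\e$-weights}

With these weights, \eqref{eq:hypothesis} holds when $\e\ll\delta^3$ and $n\e^D\delta^{D+1}\gg\log n$, since the latter also forces $\lambda\ll\e$. In terms of exponents, this is
\begin{equation}\label{eq:range-hop}
3\beta<\alpha<\frac{1-(D+1)\beta}{D}.
\end{equation}
For $D=2$ it is exactly the range $0<\beta<1/9$, $3\beta<\alpha<(1-3\beta)/2$ of~\cite{hoorn2021}, and the logarithmic boundary cases of~\cite{hoorn2023} are again included. The dimensions $D\ge3$ were left open in both papers.

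\subsection{Proofs}

By \eqref{eq:kappa}, we need $W_G$ with an error $\ll\delta^3$. As in~\cite{hoorn2021}, we obtain it by comparison with the continuum. There are three steps, and all use Fermi coordinates $(t,w)$~\cite{manasse1963}, in which $t$ runs along a geodesic and $w$ across it.

First, the line $w=\mathrm{const}$ has length close to $a(w)=1-K(w)/2$ per unit of $t$. Translating the ball along these lines thus costs $\delta$ times the average of $a$, and the test function $t\,a(w)$ shows that no plan is appreciably cheaper. The average of $K$ is proportional to $\Ric(v,v)$. Pairing a plan with a test function is Ollivier's strategy~\cite{ollivier2009}. Our polynomial takes the place of his signed distance to a hypersurface, and it needs no analysis of how geodesic distances vary. Coordinates adapted to the geodesic appear in his proof as well, and in related expansions in~\cite{arnaudon2024,braun2026}.

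Second, we build a graph path by picking nodes near equally spaced points of a geodesic, as in~\cite{bernstein2000,hoorn2021}. A sideways displacement lengthens a step only to second order. We can therefore look for the nodes in short wide cylinders, which makes the estimate accurate enough for both weightings. The same effect underlies the stretch bounds in~\cite{diaz2016,dani2021}.

Third, we view the nodes in a ball as charges in a neutralizing background. The sampling error of every Lipschitz function is bounded by the integral of the strength of their Coulomb field, and the field at a point is a centered Poisson sum. The electrostatic view of random transport is known from~\cite{caracciolo2014,holden2018,ambrosio2019}, and the resulting rate for $D=2$ goes back to~\cite{ajtai1984}. Only the easy upper bound is needed here, and it is insensitive to the shape of the ball and to the curvature. The graph ball differs from the manifold ball only in a thin shell, as observed in~\cite{hoorn2021}, and we just count the nodes in that shell.

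\section{Discussion}\label{sec:discussion}

Finite volume is used only to bound $\kappa_G$ on an event of probability at most $n^{-10}$. Convergence in probability thus holds without it.

One can also divide by $d_G(x,y)$ instead of $\delta$ in \eqref{eq:kappa}, as is done in~\cite{hoorn2023}. Outside the exceptional event, this changes the curvature by $O(\eta/\delta)$, by \eqref{eq:stretch} below. The modified curvature always lies in $[-2,2]$, because $|W_G-d_G(x,y)|\le2\delta$ and $d_G(x,y)\ge\delta$. It therefore satisfies \eqref{eq:main} even when the volume is infinite.

The assumption $D\ge2$, explicit in~\cite{hoorn2023}, cannot be dropped. Take a flat torus with space distance weights, $\e=\delta$, and $1/(D+4)<\beta<1/D$. Then $W_G$ is at least the difference between the averages of the coordinate $t$ over the two graph balls. By the central limit theorem, this difference has nondegenerate Gaussian fluctuations of order $\delta(n\delta^D)^{-1/2}\gg\delta^3$ around $\delta$. Hence $\kappa_G/\delta^2$ does not converge to zero in probability. For $D=1$ this rules out $1/5<\beta<1/3$, which \eqref{eq:range-distance} would allow. For $D=2$ it shows that the threshold $1/6$ in \eqref{eq:range-distance} cannot be raised.

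We do not claim that the other restrictions are optimal. In particular, our proof says nothing about graphs of bounded average degree, where the simulations in~\cite{hoorn2021} suggest that the expected curvature still converges.

\appendix

\section{Ollivier$\to$Ricci convergence for both weightings}\label{sec:proof}

We assume \eqref{eq:hypothesis} throughout. For $o\in\{x,y\}$ and $0\le r\le\delta$, polar coordinates give $\vol[B_M(o,\delta)]\sim\delta^D$ and
\begin{equation}\label{eq:shell}
\frac{\vol[B_M(o,\delta+r)\setminus B_M(o,\delta-r)]}{\vol[B_M(o,\delta)]}\le\frac{Cr}{\delta}.
\end{equation}

\subsection{Expanding the metric along a geodesic}

Let $\ell(t)$ be a unit-speed geodesic starting near $x$, and let $e_1=\dot\ell,e_2,\dots,e_D$ be a parallel orthonormal frame along it. The point with Fermi coordinates $z=(t,w)\in\mathbb R\times\mathbb R^{D-1}$ is $\exp_{\ell(t)}\sum_{i\ge2}w_ie_i$. In these coordinates the metric is
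\begin{equation}\label{eq:fermi}
g(t,w)=I+Q(w)+O(|z|\,|w|^2),
\end{equation}
where the entries of the matrix $Q$ are quadratic forms in $w$ alone, and $Q_{11}(w)=-g(R(e_1,w)w,e_1)$ evaluated at $\ell(0)$. By compactness, the size of the chart and the constants are uniform over starting points near $x$ and over frames.

This formula is classical~\cite{manasse1963}, and we recall why it holds. The coordinate vector $u=(u_1,u')$ at $(t,w)$ equals $J(1)$, where $J$ is the Jacobi field along $s\mapsto(t,sw)$ with $J(0)=u_1e_1$ and $J'(0)=u'$. In the parallel frame, $J''=-R(J,w)w$, and $R$ is within $O(|z|)$ of its value $R_0$ at the origin. Hence $J(s)=u_1e_1+su'+O(|w|^2|u|)$. Substituting this into the equation and integrating twice gives
\[
J(1)=u-R_0\big(\tfrac12u_1e_1+\tfrac16u',w\big)w+O(|z|\,|w|^2|u|).
\]
Taking the squared norm yields \eqref{eq:fermi}.

Except in Appendix~\ref{ssec:stretch}, we use the chart along $\ell(t)=\exp_x(tv)$. There $x=(0,0)$, $y=(\delta,0)$, and $Q_{11}=-K$. On the coordinate ball $U=\{|z|\le7\delta\}$ we have
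\begin{equation}\label{eq:frozen}
g=I+Q(w)+O(\delta^3)=I+O(\delta^2).
\end{equation}
In particular, $d_M(x,z)=[1+O(\delta^2)]\,|z|$ on $U$, and $U$ contains $B_M(x,6\delta)$. It therefore contains all minimizing geodesics between points of $B_M(x,3\delta)$.

\subsection{Transporting one manifold ball to the other}\label{ssec:continuum}

The goal of this step is Ollivier's expansion
\begin{equation}\label{eq:continuum}
W_M(\mu_x^M,\mu_y^M)=\delta-\frac{\Ric(v,v)}{2(D+2)}\,\delta^3+O(\delta^4).
\end{equation}

Let $T(t,w)=(t+\delta,w)$, and let $\nu$ be the image of $\mu_x^M$ under $T$. Since $Q$ does not depend on $t$, \eqref{eq:frozen} shows that $T$ and $T^{-1}$ change lengths and volumes in $\{|z|\le3\delta\}$ by factors $1+O(\delta^3)$. Applying $T$ to the geodesic radii from $x$, and $T^{-1}$ to those from $y$, we get
\[
B_M(y,\delta-C\delta^4)\subseteq TB_M(x,\delta)\subseteq B_M(y,\delta+C\delta^4).
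\]
By \eqref{eq:shell}, the supports of $\nu$ and $\mu_y^M$ differ by a fraction $O(\delta^3)$ of their volume. On the common part, their densities agree up to a factor $1+O(\delta^3)$. Thus $\|\nu-\mu_y^M\|=O(\delta^3)$, and $W_M(\nu,\mu_y^M)=O(\delta^4)$ by \eqref{eq:TV}. It remains to compute $W_M(\mu_x^M,\nu)$.

Define
\[
a(w)=1-\tfrac12K(w),\qquad f(t,w)=t\,a(w).
\]
Since $g_{11}=1-K+O(\delta^3)$, the coordinate segment from $z$ to $Tz$ has length $\delta a(w)+O(\delta^4)$. The plan $z\mapsto Tz$ therefore costs at most $\delta\int a\,d\mu_x^M+O(\delta^4)$.

For the lower bound, note that on $U$ the inverse metric has $g^{11}=1+K+O(\delta^3)$, while $g^{1i}$ and $\partial_if$ are $O(\delta^2)$ for $i\ge2$. Hence
\[
|df|_g^2=g^{11}a^2+O(\delta^4)=1+O(\delta^3),
\]
so $f$ is $[1+O(\delta^3)]$-Lipschitz on $B_M(x,3\delta)$. As $f(Tz)-f(z)=\delta a(w)$, every plan costs at least
\[
(1-C\delta^3)\int f\,d(\nu-\mu_x^M)=\delta\int a\,d\mu_x^M+O(\delta^4).
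\]

The two bounds agree, so we only have to average $a$. By \eqref{eq:frozen}, $\mu_x^M$ is within $O(\delta^2)$, in the norm $\|\cdot\|$, of the uniform distribution on $\{|z|\le\delta\}$. The latter has covariance matrix $\delta^2I/(D+2)$. Since $K=O(\delta^2)$ on $U$ and $K$ has trace $\Ric(v,v)$,
\[
\int a\,d\mu_x^M=1-\frac{\Ric(v,v)}{2(D+2)}\,\delta^2+O(\delta^4).
\]
This proves \eqref{eq:continuum}.

\subsection{Comparing graph distances with manifold distances}\label{ssec:stretch}

The goal of this step is an event $\Omega$ of probability at least $1-n^{-10}$ on which
\begin{equation}\label{eq:stretch}
d_M(p,q)\le d_G(p,q)\le d_M(p,q)+C\eta
\end{equation}
for all nodes $p,q\in B_M(x,2\delta)$. The lower bound always holds, and the upper bound is immediate for linked nodes.

Put $\theta=A\gamma$, with a large constant $A$ chosen below. By \eqref{eq:hypothesis}, $\gamma\to0$, so that $\theta\le1/5$ and $\e\ge n^{-1/D}$. Fix two points $p,q\in B_M(x,2\delta)$ at distance $L$, where $\e<L\le4\delta$, and take Fermi coordinates along the geodesic from $p$ to $q$. Let
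\[
m=\lceil(1+5\theta)L/\e\rceil,\qquad s=L/m.
\]
Then $m\le3L/\e\le n$ and $\e/3\le s\le\e/(1+5\theta)$. Define $Z_0=\{p\}$, $Z_m=\{q\}$, and the cylinders
\[
Z_i=\{|t-is|\le\theta s,\ |w|\le\sqrt\theta\,s\},\quad 0<i<m.
\]

By \eqref{eq:fermi}, $g\le(1+C\theta s^2)I$ along any coordinate segment from $Z_i$ to $Z_{i+1}$. Since $s\to0$, the length of such a segment is at most
\[
(1+C\theta s^2)\,s\sqrt{(1+2\theta)^2+4\theta}\le(1+5\theta)s\le\e,
\]
where we bounded the square root by $1+4\theta$. So if $p,q$ are nodes and every cylinder contains a node, then $m$ links lead from $p$ to $q$. Their total weight is at most $(1+5\theta)L$ for space distance weights, and it is $m\e\le(1+5\theta)L+\e$ for $\e$-weights. In both cases \eqref{eq:stretch} follows.

Each cylinder has volume at least
\[
c\,\theta^{(D+1)/2}\e^D=c\,A^{(D+1)/2}\,\frac{\log n}{n},
\]
with $c$ independent of $A$. We fix $A$ so large that a given cylinder misses $P$ with probability at most $n^{-13}$. Call the pair $p,q$ \emph{bad} if one of its cylinders misses $P$. A fixed pair is then bad with probability at most $n^{-12}$.

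Whether a pair is bad does not depend on the presence of $p,q$ in $P$, as they lie outside the cylinders. By the Mecke formula~\cite{last2017}, the expected number of bad ordered pairs in $P$ is thus $n^2$ times the integral of this probability over $p$ and $q$. For pairs with one end at $x$ or $y$, it is $n$ times the integral over the other end. Including the pair $x,y$ itself, the expected number of bad pairs of nodes is at most
\[
\big(n\,\vol[B_M(x,2\delta)]+2\big)^2\,n^{-12}\le n^{-10}.
\]
We let $\Omega$ be the event that there are none.

\subsection{Passing from graph balls to manifold balls}\label{ssec:sampling}

The goal of this step is to show that, for $o\in\{x,y\}$,
\begin{equation}\label{eq:sampling}
\ea{\one_\Omega\,W_M(\mu_o^G,\mu_o^M)}\le C(\lambda+\eta).
\end{equation}
Let $B=B_M(o,\delta)$ and $N=n\,\vol[B]\sim n\delta^D$, which tends to infinity. Let $\hat\mu$ put mass $1/N$ at each point of $P\cap B$. The graph ball lies in $B$, so \eqref{eq:W} gives
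\begin{equation}\label{eq:split}
W_M(\mu_o^G,\mu_o^M)\le\delta\,\|\mu_o^G-\hat\mu\|+\sup_\phi\int\phi\,d(\hat\mu-\mu_o^M),
\end{equation}
where $\phi$ ranges over $1$-Lipschitz functions with $\phi(o)=0$.

For the first term, let $j$ be the size of the symmetric difference of $B_G(o,\delta)$ and $P\cap B$. Comparing both measures with the one that puts mass $1/N$ at each node of $B_G(o,\delta)$, we find
\[
\|\mu_o^G-\hat\mu\|\le\left|1-\frac{|P\cap B|}{N}\right|+\frac{2j}{N}.
\]
The number $|P\cap B|$ has mean and variance $N$. On $\Omega$, every node counted by $j$, other than $x$ and $y$, lies in $B\setminus B_M(o,\delta-C\eta)$ by \eqref{eq:stretch}. Hence $\ea{\one_\Omega\,j}\le2+CN\eta/\delta$ by \eqref{eq:shell}. The first term of \eqref{eq:split} therefore contributes at most $C(\delta N^{-1/2}+\eta)$ to \eqref{eq:sampling}, and $\delta N^{-1/2}\le\delta N^{-1/D}\le C\lambda$.

For the second term we work in coordinates. Multiply $\phi$ by a $(1/\delta)$-Lipschitz cutoff equal to $1$ for $|z|\le3\delta$ and to $0$ for $|z|\ge4\delta$. The product $\psi$ agrees with $\phi$ on $B$ and is supported in $U$. It has $|\nabla\psi|\le C$, because $|\phi|\le C\delta$ on $U$. Integrating $\nabla\psi$ along the rays from a point $p$ and averaging over their directions, we get Gauss's law
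\[
\psi(p)=\int_U\nabla\psi(z)\cdot k(p-z)\,dz,\qquad k(u)=\frac{u}{S_D|u|^D},
\]
where $S_D$ is the area of the unit sphere in $\mathbb R^D$. Integrating this identity against $\hat\mu-\mu_o^M$ shows that, for all $\phi$ at once,
\begin{equation}\label{eq:gauss}
\int\phi\,d(\hat\mu-\mu_o^M)\le\frac CN\int_U|E(z)|\,dz,
\end{equation}
where
\[
E(z)=\sum_{p\in P\cap B}k(p-z)-n\int_Bk(p-z)\,d\vol(p).
\]

By Campbell's formulas~\cite{last2017}, a centered Poisson sum $X=\sum_{p\in P}F(p)-n\int F\,d\vol$ has $\ea{|X|}\le2n\int|F|\,d\vol$ and $\ea{|X|^2}=n\int|F|^2\,d\vol$. We apply the first to the part of $E(z)$ with $|p-z|\le h=n^{-1/D}$, and the second to the rest. Since $|k(u)|\le C|u|^{1-D}$ and $|p-z|\le1$,
\[
\ea{|E(z)|}\le Cnh+C\left(n\int_h^1r^{1-D}\,dr\right)^{1/2}\le Cn\lambda.
\]
The volume of $U$ is $\sim\delta^D\sim N/n$, so the right-hand side of \eqref{eq:gauss} has expectation at most $C\lambda$. This proves \eqref{eq:sampling}.

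\subsection{Collecting the errors}

Both graph balls lie in $B_M(x,2\delta)$. On $\Omega$, \eqref{eq:stretch} shows that replacing $d_G$ by $d_M$ changes the cost of any plan between them by at most $C\eta$. The triangle inequality for $W_M$, together with \eqref{eq:sampling} and \eqref{eq:continuum}, then gives
\begin{multline*}
\left\langle\one_\Omega\left|W_G(\mu_x^G,\mu_y^G)-\delta+\frac{\Ric(v,v)}{2(D+2)}\,\delta^3\right|\right\rangle\\
\le C(\delta^4+\lambda+\eta).
\end{multline*}
After division by $\delta^3$, this is \eqref{eq:main} restricted to $\Omega$.

Outside $\Omega$ a crude bound suffices. A shortest path has at most $|P|+1$ links, each of weight at most $1$, so that $|\kappa_G|\le(|P|+2)/\delta$. Moreover, $\delta^{-3}\le1/\lambda\le n$, and $\ea{(|P|+2)^2}\le Cn^2$ because $M$ has finite volume. By the Cauchy-Schwarz inequality, the complement of $\Omega$ contributes at most $Cn^2\cdot n^{-5}\le C\delta$ to the left-hand side of \eqref{eq:main}. The proof is complete.

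\end{document}
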